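\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\RR{\mathbb R}
\def\1{\mathbf 1}\def\eps{\varepsilon}\def\wh{\widehat}

\begin{document}

\title[Gatheral's Conjecture for Independent Clocks]{Gatheral's Conjecture for Independent Clocks and for the Heston Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gatheral conjectured that a call on realized variance is never more expensive in the local volatility model than in a stochastic volatility model with the same European option prices.
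Counterexamples are known, among them the Heston model with correlation $-1$.
We prove the conjecture, for all strikes and maturities, when the price runs on an independent clock whose marginal laws increase in the dispersive order.
This covers the uncorrelated Heston model under Feller's condition, the uncorrelated lognormal and $3/2$ models, and the sub-diffusive Black--Scholes model with an inverse stable clock.
For the Heston model with correlation $\rho\in(-1,1)$, mean reversion speed $\kappa$ and volatility of variance $\xi$, we compute the long-maturity limits of both prices.
The conjectured inequality is reversed when $2\rho^2-\rho\xi/(2\kappa)>1$.
Hence $\rho=0$ is the only correlation in $(-1,0]$ for which the conjecture holds in every Heston model satisfying Feller's condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

A variance call is an option on the realized variance of a stock.
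If $X$ is the logarithm of the discounted stock price and $A=\langle X\rangle$ is its quadratic variation, then the call with maturity $T$ and strike $K$ pays $(A_T-K)^+$.
In a model with continuous paths, European option prices determine $\EE[A_T]$, but not the law of $A_T$.
Models calibrated to the same European prices can therefore disagree on the price of a variance call.

The simplest calibrated model is the local volatility model of Dupire \cite{Du}.
Suppose that, under the pricing measure, $X$ has instantaneous variance $v_t$, and let $\lambda(t,x):=\EE[v_t\mid X_t=x]$.
By the mimicking theorem of Gy\"ongy \cite{Gy} and Brunick and Shreve \cite{BS}, the equation
\begin{equation}\label{e:LV}
d\bar X_t=-\tfrac12\lambda(t,\bar X_t)\,dt+\sqrt{\lambda(t,\bar X_t)}\,d\bar W_t,\qquad \bar X_0=0,
\end{equation}
has a weak solution with the same one-dimensional laws as $X$.
Its realized variance is $\bar A_T:=\int_0^T\lambda(t,\bar X_t)\,dt$.
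Gatheral \cite[Chapter 11]{Ga} conjectured that
\begin{equation}\label{e:G}
\EE\big[(\bar A_T-K)^+\big]\leq \EE\big[(A_T-K)^+\big]\quad\hbox{for all }T,K>0 .
\end{equation}
The two means are equal, so \eqref{e:G} says that $\bar A_T$ is below $A_T$ in the convex order.
Jensen's inequality gives this ordering for $\lambda(t,\bar X_t)$ and $v_t$ at each fixed time.
It does not give it for the integrals, which depend on the joint law at different times.

The standard test case is the model of Heston \cite{He},
\begin{equation}\label{e:H}
\begin{aligned}
dv_t&=\kappa(\theta-v_t)\,dt+\xi\sqrt{v_t}\,dW_t,\\
dX_t&=-\tfrac12v_t\,dt+\sqrt{v_t}\,\big(\rho\,dW_t+\sqrt{1-\rho^2}\,dB_t\big),\qquad X_0=0,
\end{aligned}
\end{equation}
where $W$ and $B$ are independent Brownian motions and $v_0,\kappa,\theta,\xi>0$.
Feller's condition is the inequality $2\kappa\theta\geq\xi^2$.

The results on \eqref{e:G} that we know of are negative.
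Beiglb\"ock, Friz and Sturm \cite{BFS} disproved it for a mixture of two Black--Scholes models with time-dependent volatilities.
Their volatility is independent of the driving Brownian motion, so independence alone does not imply \eqref{e:G}.
Lucic \cite{Lu} showed that \eqref{e:G} fails in the Heston model with $\rho=-1$, a model that also appears in the work of Cox and Wang \cite{CW} on model-free lower bounds for variance calls.
Al\`os, Bur\'es and Lucic \cite{ABL} gave general sufficient conditions for failure.
To our knowledge, \eqref{e:G} has not been proved for any of the classical stochastic volatility models, and it has remained open for the Heston model with $\rho=0$.

Our approach comes from the study of sub-diffusive markets by Zhang and Chen \cite{ZC}.
There the stock is driven by a Brownian motion run on an independent clock, and the whole clock is put into the initial $\sigma$-field.
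This separates the two sources of randomness, so that one of them can be modified while the other is preserved.
Zhang and Chen change the drift of the Brownian motion and keep the clock.
We keep the Brownian motion and change the clock.
Once the clock is known, $X_t$ is Gaussian with parameters that depend only on $A_t$.
Hence neither side of \eqref{e:G} changes if $A$ is replaced by another independent clock with the same one-dimensional laws.
We choose the clock that stays at a fixed quantile of $A_t$ for all $t$.
If its speed increases with the quantile level, then its speeds at different times are comonotone, and Jensen's inequality can be integrated over time.
Conditioning on an independent volatility goes back to Hull and White \cite{HW}, and the extremal property of comonotone sums to Meilijson and N\'adas \cite{MN}.

\medskip

We obtain the following results.
\begin{enumerate}
\item[(i)] Inequality \eqref{e:G} holds for every independent clock whose one-dimensional laws increase in the dispersive order (Theorem~\ref{T:main}).
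The clock need not be Markovian or absolutely continuous.

\item[(ii)] Inequality \eqref{e:G} holds, strictly for all $T,K>0$, in the Heston model with $\rho=0$ under Feller's condition (Theorem~\ref{T:Heston}).
It also holds in the uncorrelated lognormal and $3/2$ models for all parameter values (Theorem~\ref{T:LN}), and in the model of \cite{ZC} with a stable subordinator (Corollary~\ref{C:sub}).

\item[(iii)] For every Heston model with $|\rho|<1$, Theorem~\ref{T:long} gives the limits of both sides of \eqref{e:G}, divided by $\sqrt T$, along $K=\theta T+k\sqrt T$ as $T\to\infty$.
The limits are in the opposite order to \eqref{e:G} exactly when
\begin{equation}\label{e:rev}
2\rho^2-\frac{\rho\,\xi}{2\kappa}>1 .
\end{equation}
So the conjecture fails in every Heston model with $-1<\rho\leq-1/\sqrt2$, and for each $\rho\in(-1,0)$ it fails when $\xi/\kappa$ is large (Corollary~\ref{C:iff}).
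\end{enumerate}
We do not decide \eqref{e:G} at all strikes and maturities for $\rho=0$ without Feller's condition, or for $\rho\neq0$ when \eqref{e:rev} fails.
We have also not determined whether \eqref{e:rev} overlaps with the conditions of \cite{ABL}.

\medskip

Section~\ref{S:2} introduces local volatility projections and dispersive clocks.
The comparison theorem is proved in Section~\ref{S:3} and applied to uncorrelated models in Section~\ref{S:4}.
Section~\ref{S:5} treats the correlated Heston model.

We write $\EE[Y;G]$ for $\EE[Y\1_G]$ and $\|\cdot\|_1$ for the norm of $L^1(\RR)$.
The letter $C$ denotes a finite constant that depends only on the model parameters and may change from line to line.

\section{Preliminaries}\label{S:2}

\subsection{Local volatility projections}

\begin{definition}
A \emph{local volatility projection} of a process $X$ is a weak solution $\bar X$ of \eqref{e:LV}, for some Borel function $\lambda\geq0$, such that $\EE[\bar A_t]<\infty$ and $\bar X_t$ has the law of $X_t$ for every $t\geq0$.
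\end{definition}

Our results hold for every projection, so we do not need uniqueness for \eqref{e:LV}.

\begin{lemma}\label{L:proj}
Suppose that $X$ has the same one-dimensional laws as an It\^o process $X'$ with $X'_0=0$ and
$$
dX'_t=-\tfrac12v_t\,dt+\sqrt{v_t}\,dB_t,\qquad \int_0^t\EE[v_s]\,ds<\infty\quad\hbox{for all }t>0 .
$$
Then $X$ has a local volatility projection, and every projection satisfies $\lambda(t,X'_t)=\EE[v_t\mid X'_t]$ a.s.\ for almost every $t$.
\end{lemma}

\begin{proof}
Existence is the mimicking theorem \cite[Corollary 3.7]{BS} applied to $X'$.
For any projection and $\varphi\in C_c^\infty(\RR)$, It\^o's formula and the equality of the one-dimensional laws give
$$
\int_0^t\EE\big[(\lambda(s,X'_s)-v_s)\,(\varphi''-\varphi')(X'_s)\big]\,ds=0\quad\hbox{for all }t>0 .
$$
Let $\varphi$ run through a countable set that is dense in $C_c^\infty(\RR)$ for the $C^2$ norm.
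It follows that, for almost every $t$, the finite signed measure $\mu(dx):=\EE[\lambda(t,X'_t)-v_t;\,X'_t\in dx]$ solves $\mu''+\mu'=0$ in the sense of distributions.
Thus $\mu(dx)=(a+be^{-x})\,dx$ for constants $a$ and $b$.
Since $\mu$ is finite, $\mu=0$.
\end{proof}

\subsection{Dispersive clocks}

A \emph{clock} is a continuous nondecreasing process $A$ with $A_0=0$ and $A_t>0$ a.s.\ for $t>0$, such that $t\mapsto\EE[A_t]$ is finite and locally absolutely continuous.
Its quantiles are
$$
Q_t(u):=\inf\{a\geq0:\PP(A_t\leq a)\geq u\},\qquad 0<u<1 .
$$
They are nondecreasing in $t$ and in $u$, and left-continuous in $u$.

\begin{definition}
A clock is \emph{dispersive} if $u\mapsto Q_t(u)-Q_s(u)$ is nondecreasing whenever $0\leq s<t$.
\end{definition}

In other words, $A_t$ increases with $t$ in the dispersive order; see \cite{LT}.
The next lemma gives a way to check this.

\begin{lemma}\label{L:crit}
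Let $A_t=\int_0^tv_s\,ds$, where $v\geq0$ and $t\mapsto v_t$ is continuous in $L^1(\PP)$.
Suppose that, for every $t>0$, the law of $A_t$ has no atoms and $\EE[v_t\mid A_t]=g_t(A_t)$ with $g_t$ nondecreasing.
Then $A$ is a dispersive clock.
\end{lemma}

\begin{proof}
It is clear that $A$ is a clock.
Fix $u\in(0,1)$ and let $G_t:=\{A_t>Q_t(u)\}$, which has probability $1-u$.
Then
$$
\Phi_u(t):=\int_u^1Q_t(w)\,dw=\EE[A_t;G_t]=\max\big\{\EE[A_t;G]:\PP(G)=1-u\big\}.
$$
Hence for $0<s<t$,
$$
\EE[A_t-A_s;G_s]\leq\Phi_u(t)-\Phi_u(s)\leq\EE[A_t-A_s;G_t].
$$
So $\Phi_u$ is locally Lipschitz, with $\Phi_u(0+)=0$.
Let $t>0$ be a point of differentiability.
By the $L^1$-continuity of $v$, the first inequality bounds the right derivative at $t$ from below by $\EE[v_t;G_t]$.
The second bounds the left derivative from above by the same number.
Therefore
$$
\Phi_u'(t)=\EE[v_t;G_t]=\int_u^1g_t(Q_t(w))\,dw\quad\hbox{for almost every }t .
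$$
For each $t$, the right side is concave in $u$.
Integrating in time shows that $u\mapsto\Phi_u(t)-\Phi_u(s)$ is concave for $0\leq s<t$.
Its left derivative is $-(Q_t(u)-Q_s(u))$, which proves the lemma.
\end{proof}

\section{Comparison theorem for independent clocks}\label{S:3}

In this section $A$ is a clock, $B$ is a Brownian motion independent of $A$, and
\begin{equation}\label{e:X}
X_t=B_{A_t}-\tfrac12A_t .
\end{equation}
Given the whole path of $A$, the variable $X_t$ is normal with mean $-A_t/2$ and variance $A_t$.
A stochastic volatility model whose variance process is independent of the Brownian motion driving the price has the law of \eqref{e:X}, with $A_t=\int_0^tv_s\,ds$.

\subsection{The quantile clock}

\begin{lemma}\label{L:rate}
If $A$ is dispersive, there is a Borel function $r_t(u)\in[0,\infty)$, nondecreasing in $u$, such that
$$
Q_t(u)=\int_0^tr_s(u)\,ds\quad\hbox{for all }t\geq0\hbox{ and }u\in(0,1).
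$$
\end{lemma}

\begin{proof}
Let $m(t):=\EE[A_t]$.
For $s<t$, the function $Q_t-Q_s$ is nonnegative and nondecreasing, and its integral over $(0,1)$ is $m(t)-m(s)$.
Hence
$$
0\leq Q_t(u)-Q_s(u)\leq\frac{m(t)-m(s)}{1-u},
$$
and $t\mapsto Q_t(u)$ is locally absolutely continuous.
Put $r_t(u):=\limsup_{n\to\infty}n\,(Q_{t+1/n}(u)-Q_t(u))$ if $m$ has a finite derivative at $t$, and $r_t(u):=0$ otherwise.
This function has the stated properties.
\end{proof}

Let $U$ be uniform on $(0,1)$ and independent of $B$.
Take the filtration generated by $B$ in which $U$ is known at time $0$, and define
\begin{equation}\label{e:Xhat}
\wh X_t:=\int_0^t\sqrt{r_s(U)}\,dB_s-\tfrac12Q_t(U).
\end{equation}
Given $U$, the variable $\wh X_t$ is normal with mean $-Q_t(U)/2$ and variance $Q_t(U)$.
Since $Q_t(U)$ has the law of $A_t$, the processes $\wh X$ and $X$ have the same one-dimensional laws.
By Lemma~\ref{L:proj}, $X$ has a local volatility projection, and every projection satisfies
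\begin{equation}\label{e:lam}
\lambda(t,\wh X_t)=\EE\big[r_t(U)\mid\wh X_t\big]\quad\hbox{for almost every }t .
\end{equation}
In particular, $\EE[\bar A_T]=\EE[A_T]$.

\subsection{Convex order of realized variances}

\begin{theorem}\label{T:main}
Let $X$ be given by \eqref{e:X} with a dispersive clock $A$.
Then every local volatility projection of $X$ satisfies \eqref{e:G}.
The inequality is strict whenever $\PP(A_T<K)>0$ and $\PP(A_T>K)>0$.
\end{theorem}

\begin{proof}
Let $G:=\{\bar A_T>K\}$ and $u:=1-\PP(G)$.
If $\PP(G)=0$, the left side of \eqref{e:G} is $0$.
If $\PP(G)=1$, it is $\EE[A_T]-K$.
Both assertions are clear in these cases, so assume that $0<u<1$.

Fix $t\in(0,T]$ for which \eqref{e:lam} holds, and define
$$
\chi(x):=\PP(G\mid\bar X_t=x),\qquad h(w):=\EE\big[\chi(\wh X_t)\mid U=w\big].
$$
Since $\wh X_t$ and $\bar X_t$ have the same law, $\int_0^1h(w)\,dw=1-u$.
Each $h(w)$ is the average of $\chi$ under a nondegenerate normal law, and $\chi$ is neither a.e.\ $0$ nor a.e.\ $1$.
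Hence $0<h<1$ on $(0,1)$.
By \eqref{e:lam},
$$
\EE\big[\lambda(t,\bar X_t);G\big]
=\EE\big[\lambda(t,\wh X_t)\chi(\wh X_t)\big]
=\EE\big[r_t(U)\chi(\wh X_t)\big]
=\int_0^1r_t(w)h(w)\,dw .
$$
The functions $h$ and $\1_{(u,1)}$ have the same integral, so
\begin{equation}\label{e:bath}
\int_u^1r_t(w)\,dw-\EE\big[\lambda(t,\bar X_t);G\big]
=\int_0^1\big(r_t(w)-r_t(u)\big)\big(\1_{(u,1)}(w)-h(w)\big)\,dw .
\end{equation}
As $r_t$ is nondecreasing, the integrand on the right is nonnegative.
The level $u$ does not depend on $t$, so integrating \eqref{e:bath} over $(0,T]$ gives $\EE[\bar A_T;G]\leq\int_u^1Q_T(w)\,dw$.
Consequently,
$$
\EE\big[(\bar A_T-K)^+\big]=\EE[\bar A_T;G]-K(1-u)\leq\int_u^1\big(Q_T(w)-K\big)\,dw\leq\EE\big[(A_T-K)^+\big].
$$

If equality holds throughout, then \eqref{e:bath} vanishes for almost every $t\leq T$.
Since $0<h<1$, the function $r_t$ is a.e.\ constant for these $t$.
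Then $Q_T$ is constant, that is, $A_T$ is deterministic.
This proves the strictness assertion.
\end{proof}

\begin{remark}
In the example of \cite{BFS}, the two possible paths of the clock separate and then meet again at maturity.
The gap between the quantiles shrinks, so that clock is not dispersive.
\qed
\end{remark}

\section{Uncorrelated markets}\label{S:4}

\subsection{The Heston model}

Consider \eqref{e:H} and let $A_t=\int_0^tv_s\,ds$.
For $w,z\geq0$ and $\omega\in\RR$, the affine transform formula (see \cite{He,DFS}) reads
\begin{equation}\label{e:aff}
\EE\big[e^{-wv_t-zA_t+i\omega X_t}\big]=\exp\Big(-v_0\psi(t)-\kappa\theta\int_0^t\psi(s)\,ds\Big),
\end{equation}
where
\begin{equation}\label{e:ric}
\psi'=z+\tfrac12(\omega^2+i\omega)-(\kappa-i\rho\xi\omega)\psi-\tfrac12\xi^2\psi^2,\qquad\psi(0)=w .
\end{equation}
The function $\psi$ does not depend on $v_0$ or $\theta$, and \eqref{e:aff} also holds for $v_0=0$.

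The next lemma says that weighting the model by $v_t$ adds an independent variable to $(A_t,X_t)$.
It is a form of the decompositions of Pitman and Yor \cite{PY}.
We state it for all $\rho$, as it is used again in Section~\ref{S:5}.
Let $(v^\circ,A^\circ,X^\circ)$ be the Heston model with $v_0$ replaced by $0$ and $\theta$ by $\xi^2/\kappa$.
Denote by $\Lambda_s$ the law of $(A^\circ_s,\,X^\circ_s+\rho\xi s)$, and put
\begin{equation}\label{e:eta}
\eta_t:=v_0e^{-\kappa t}\Lambda_t+\kappa\theta\int_0^te^{-\kappa s}\Lambda_s\,ds .
\end{equation}

\begin{lemma}\label{L:bias}
For every $t>0$ and every bounded Borel function $F$,
$$
\EE\big[v_tF(A_t,X_t)\big]=\int_{[0,\infty)\times\RR}\EE\big[F(A_t+b,X_t+x)\big]\,\eta_t(db,dx).
$$
\end{lemma}

\begin{proof}
Differentiate \eqref{e:ric} with respect to $w$ at $w=0$, and apply \eqref{e:aff} to $(v^\circ,A^\circ,X^\circ)$.
This gives
$$
\partial_w\psi(s)=\exp\Big(-(\kappa-i\rho\xi\omega)s-\xi^2\int_0^s\psi\Big)=e^{-\kappa s}\int e^{-zb+i\omega x}\,\Lambda_s(db,dx).
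$$
Differentiating \eqref{e:aff} at $w=0$ now yields
$$
\EE\big[v_te^{-zA_t+i\omega X_t}\big]=\EE\big[e^{-zA_t+i\omega X_t}\big]\int e^{-zb+i\omega x}\,\eta_t(db,dx).
$$
The lemma follows from the uniqueness of Fourier--Laplace transforms.
\end{proof}

\begin{lemma}\label{L:lc}
If $2\kappa\theta\geq\xi^2$, then for every $t>0$ the variable $A_t$ has a log-concave density with support $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\delta:=2\kappa\theta/\xi^2$, and take $w=\omega=0$ in \eqref{e:aff}.
When $\delta=1/2$, the process $v$ has the law of $V^2$, where $dV_s=-\frac\kappa2V_s\,ds+\frac\xi2\,dW_s$ and $V_0=\sqrt{v_0}$.
The covariance operator of $V$ on $L^2[0,t]$ is injective and of trace class.
Let $\alpha_n>0$ be its eigenvalues, and let $b_n$ be the coefficients of $s\mapsto e^{-\kappa s/2}$ in an orthonormal eigenbasis.
Then
$$
\int_0^tV_s^2\,ds=\sum_n\big(\sqrt{\alpha_n}\,N_n+\sqrt{v_0}\,b_n\big)^2
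$$
with independent standard normal variables $N_n$.
Comparing its Laplace transform with \eqref{e:aff} for all $v_0\geq0$, we obtain
$$
\frac{\xi^2}{4}\int_0^t\psi(s)\,ds=\frac12\sum_n\log(1+2z\alpha_n),\qquad \psi(t)=\sum_n\frac{zb_n^2}{1+2z\alpha_n}.
$$
Substituting back into \eqref{e:aff}, we find that for every $\delta>0$,
$$
\EE\big[e^{-zA_t}\big]=\prod_n(1+2z\alpha_n)^{-\delta}\exp\Big(-\frac{v_0zb_n^2}{1+2z\alpha_n}\Big).
$$
So $A_t$ has the law of $\sum_n\alpha_nY_n$, where the $Y_n$ are independent noncentral chi-square variables with $2\delta$ degrees of freedom.
In particular, its support is $[0,\infty)$.

If $Y_n$ has noncentrality parameter $a$, its density is a constant multiple of
$$
x^{\delta-1}e^{-x/2}\sum_{k\geq0}\frac{(ax/4)^k}{k!\,\Gamma(k+\delta)}
=\frac{x^{\delta-1}e^{-x/2}}{\Gamma(\delta)}\prod_{k\geq1}\Big(1+\frac{ax}{j_k^2}\Big),
$$
where the $j_k$ are the positive zeros of the Bessel function $J_{\delta-1}$.
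For $\delta\geq1$, every factor is log-concave on $(0,\infty)$.
Log-concavity of a law is preserved by convolution and by weak limits, and a nondegenerate log-concave law on $\RR$ has a log-concave density; see \cite[Chapters 1 and 2]{DJ}.
This completes the proof.
\end{proof}

\begin{theorem}\label{T:Heston}
In the Heston model with $\rho=0$ and $2\kappa\theta\geq\xi^2$, every local volatility projection satisfies
$$
\EE\big[(\bar A_T-K)^+\big]<\EE\big[(A_T-K)^+\big]\quad\hbox{for all }T,K>0 .
$$
\end{theorem}

\begin{proof}
Let $f_t$ be the density of $A_t$, extended by $0$ to $(-\infty,0]$.
By Lemma~\ref{L:bias},
$$
\EE[v_t\mid A_t=a]=\int\frac{f_t(a-b)}{f_t(a)}\,\eta_t(db,dx),\qquad a>0 .
$$
By Lemma~\ref{L:lc}, the ratio $f_t(a-b)/f_t(a)$ is nondecreasing in $a$ for every $b\geq0$.
Hence $A$ is dispersive by Lemma~\ref{L:crit}, and Theorem~\ref{T:main} applies.
The inequality is strict because $A_T$ has support $[0,\infty)$.
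\end{proof}

\begin{remark}
The use of log-concavity here is the classical one from the theory of the dispersive order \cite{LT}.
Feller's condition enters only through Lemma~\ref{L:lc}.
Theorem~\ref{T:Heston} would extend to all parameters if $\EE[v_t\mid A_t]$ were shown to be monotone when $2\kappa\theta<\xi^2$.
We have not been able to prove this.
\qed
\end{remark}

\subsection{The lognormal and $3/2$ models}

We now consider the variance processes
\begin{align}
dv_t&=\mu v_t\,dt+\xi v_t\,dW_t,\label{e:LN}\\
dv_t&=\kappa v_t(\theta-v_t)\,dt+\xi v_t^{3/2}\,dW_t,\label{e:32}
\end{align}
with $\mu\in\RR$ and $v_0,\kappa,\theta,\xi>0$.
The first is the model of \cite{HW} and includes the lognormal SABR model.
The second is the $3/2$ model.

Both are described by the Hartman--Watson function
$$
\vartheta(r,t):=\frac{r\,e^{\pi^2/(2t)}}{\sqrt{2\pi^3t}}\int_0^\infty e^{-w^2/(2t)-r\cosh w}\,\sinh w\,\sin\frac{\pi w}{t}\,dw,\qquad r,t>0 .
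$$
For fixed $t$, this function is continuous in $r$, and it is bounded because $r\int_0^\infty e^{-r\cosh w}\sinh w\,dw\leq1$.
It is nonnegative, and it enters the following two formulas of Yor; see \cite{MY,Yor}.
If $E_t:=\int_0^te^{2(W_s+\mu s)}\,ds$, then
\begin{equation}\label{e:Yor}
\PP(E_t\in da,\;W_t+\mu t\in dx)=e^{\mu x-\mu^2t/2}\exp\Big(-\frac{1+e^{2x}}{2a}\Big)\,\vartheta\Big(\frac{e^x}{a},t\Big)\frac{da}{a}\,dx .
\end{equation}
If $R$ is a Bessel process of index $\nu\geq0$ with $R_0>0$, and $I_\nu$ is the modified Bessel function, then
\begin{equation}\label{e:Yor2}
\PP\Big(\int_0^\tau R_s^{-2}\,ds\in da\;\Big|\;R_\tau=y\Big)=\frac{e^{-\nu^2a/2}\,\vartheta(R_0y/\tau,a)}{I_\nu(R_0y/\tau)}\,da .
\end{equation}

A function $p\geq0$ of two variables is called TP$_2$ if $p(x_1,y_1)p(x_2,y_2)\geq p(x_1,y_2)p(x_2,y_1)$ whenever $x_1<x_2$ and $y_1<y_2$.
If a pair of random variables has a TP$_2$ density, then the conditional law of each is stochastically increasing in the other.

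\begin{lemma}\label{L:HW}
Let $\Theta_t(y):=\vartheta(e^y,t)$.
\begin{enumerate}
\item[(i)] For every $t>0$, the function $\Theta_t$ is log-concave on $\RR$.
\item[(ii)] The function $(y,t)\mapsto\Theta_t(-y)$ is TP$_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_t(y,y')$ be the transition density of Brownian motion killed at rate $e^{2y}/2$.
Integrate \eqref{e:Yor}, with $\mu=0$ and $x=y'-y$, against $\exp(-e^{2y}a/2)$, and substitute $a=e^{x-y}\zeta$.
This gives
$$
\pi_t(y,y')=\int_0^\infty\exp\Big(-\frac{e^{y'}}2\Big(\zeta+\frac1\zeta\Big)-\frac{e^{2y-y'}}{2\zeta}\Big)\,\vartheta\Big(\frac{e^y}\zeta,t\Big)\frac{d\zeta}\zeta .
$$
Let $n(y')$ be the total mass of the measure $\exp(-e^{y'}(\zeta+1/\zeta)/2)\,d\zeta/\zeta$.
After normalization, this measure converges weakly to the point mass at $1$ as $y'\to\infty$.
Hence
\begin{equation}\label{e:lim}
\frac{\pi_t(y,y')}{n(y')}\leq\sup_{r>0}\vartheta(r,t)\quad\hbox{and}\quad\lim_{y'\to\infty}\frac{\pi_t(y,y')}{n(y')}=\Theta_t(y).
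\end{equation}

(i) The killing rate is convex.
By the Feynman--Kac formula and Pr\'ekopa's theorem, $\pi_t$ is log-concave in $(y,y')$; see \cite[Section 6]{BL}.
Now (i) follows from \eqref{e:lim}.

(ii) By the theorem of Karlin and McGregor \cite{KM}, $\pi_t$ is TP$_2$.
So \eqref{e:lim} gives
$$
\pi_t(y_1,y')\,\Theta_t(y_2)\geq\Theta_t(y_1)\,\pi_t(y_2,y')\quad\hbox{for }y_1<y_2\hbox{ and }y'\in\RR .
$$
The Chapman--Kolmogorov equation, \eqref{e:lim} and bounded convergence give $\Theta_{t+h}(y)=\int\pi_t(y,y')\Theta_h(y')\,dy'$ for $h>0$.
Integrating the last display against $\Theta_h(y')\,dy'$, we get
$\Theta_{t+h}(y_1)\Theta_t(y_2)\geq\Theta_t(y_1)\Theta_{t+h}(y_2)$.
This is (ii).
\end{proof}

\begin{theorem}\label{T:LN}
Let $v$ solve \eqref{e:LN} or \eqref{e:32}, and let $dX_t=-\frac12v_t\,dt+\sqrt{v_t}\,dB_t$ with $X_0=0$ and $B$ independent of $W$.
Then every local volatility projection of $X$ satisfies \eqref{e:G}.
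\end{theorem}

\begin{proof}
We check the hypotheses of Lemma~\ref{L:crit} and apply Theorem~\ref{T:main}.
In both cases $A_t$ has a density, by \eqref{e:Yor} or \eqref{e:Yor2}.

(i) For \eqref{e:LN}, the $L^1$-continuity of $v$ is clear.
After a linear change of time and multiplication by a constant, we may assume that $v_t=e^{2(W_t+\mu t)}$, with a different $\mu$.
By \eqref{e:Yor}, the density of $(\frac12\log v_t,\log A_t)$ at $(x,y)$ is a function of $x$, times a function of $y$, times
$$
\exp\big(-\tfrac12e^{2x-y}\big)\,\Theta_t(x-y).
$$
Both factors are log-concave functions of a difference, the second by Lemma~\ref{L:HW}(i), and so they are TP$_2$.
Thus $\EE[v_t\mid A_t]$ is nondecreasing in $A_t$.

(ii) For \eqref{e:32}, It\^o's formula shows that $1/v$ is a square-root process.
Hence
$$
v_t=e^{\kappa\theta t}R_{\tau(t)}^{-2},\qquad A_t=\frac4{\xi^2}\int_0^{\tau(t)}R_s^{-2}\,ds,\qquad \tau(t):=\frac{\xi^2(e^{\kappa\theta t}-1)}{4\kappa\theta},
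$$
where $R$ is a Bessel process of index $\nu=1+2\kappa/\xi^2$.
Since $\nu>1$, the process $R^{-2\nu}$ is a supermartingale with $2\nu>2$, so $v$ is continuous in $L^1$.
By \eqref{e:Yor2} and Lemma~\ref{L:HW}(ii), the pair $(-R_{\tau(t)},A_t)$ has a TP$_2$ density.
Thus $\EE[v_t\mid A_t]$ is again nondecreasing in $A_t$.
\end{proof}

\subsection{The sub-diffusive Black--Scholes model}

Let $L$ be the inverse of a $\beta$-stable subordinator, $0<\beta<1$, independent of $B$.
Take the model of \cite{ZC} with constant volatility $\sigma>0$, with the market active from time $0$.
Under the minimal martingale measure constructed there, the discounted log-price has the law of $\sigma B_{L_t}-\frac12\sigma^2L_t$.
This is \eqref{e:X} with $A=\sigma^2L$, a clock with singular paths.

\begin{corollary}\label{C:sub}
This model has a local volatility projection, and every projection satisfies \eqref{e:G}.
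\end{corollary}

\begin{proof}
The variable $L_1$ is positive and integrable, and $L_t$ has the law of $t^\beta L_1$.
So $A$ is a clock, and $Q_t-Q_s=(t^\beta-s^\beta)Q_1$ is nondecreasing.
The claims follow from Section~\ref{S:3}.
\end{proof}

\section{The correlated Heston model at long maturities}\label{S:5}

In this section $(v,X)$ solves \eqref{e:H} with $|\rho|<1$.
Feller's condition is not assumed.
We set
\begin{equation}\label{e:par}
q:=\frac{\xi}{2\kappa},\qquad D:=1-2\rho q+q^2,\qquad c:=\frac1D-1,\qquad Z_t:=\frac{X_t+\theta t/2}{\sqrt t}.
\end{equation}
Note that $D=(\rho-q)^2+1-\rho^2>0$, so $c>-1$.

Integrating \eqref{e:H} gives
\begin{align*}
A_t-\theta t&=2q\int_0^t\sqrt{v_s}\,dW_s-\frac{v_t-v_0}\kappa,\\
X_t+\frac{\theta t}2&=\int_0^t\sqrt{v_s}\,\big((\rho-q)\,dW_s+\sqrt{1-\rho^2}\,dB_s\big)+\frac{v_t-v_0}{2\kappa}.
\end{align*}
Since $\EE[(v_t-v_0)^2]\leq C\min(t,1)$, the variables $(A_t-\theta t)/\sqrt t$ and $Z_t$ are bounded in $L^2$ uniformly in $t>0$.
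In particular, $A_t/t\to\theta$ in probability.
By the martingale central limit theorem,
\begin{equation}\label{e:CLT}
\frac{A_t-\theta t}{\sqrt t}\Longrightarrow\mathcal N(0,4q^2\theta)\quad\hbox{and}\quad Z_t\Longrightarrow\mathcal N(0,\theta D)\qquad\hbox{as }t\to\infty .
\end{equation}

\subsection{Linearization of the local variance}

\begin{lemma}\label{L:lin}
The function
$$
\eps(t):=\EE\Big|\sqrt t\,\big(\EE[v_t\mid X_t]-\theta\big)-cZ_t\Big|
$$
is bounded on $(0,\infty)$ and tends to $0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
It is clear that $\eps$ is bounded on bounded intervals.
Let $t\geq1$.

(i) \emph{Smoothness of the density.}
Given the whole path of $W$, the variable $X_t$ is normal with variance $(1-\rho^2)A_t$.
So $X_t$ has a positive density $p_t$, and $\|p_t''\|_1\leq C\,\EE[1/A_t]$.
For $w=\omega=0$, the solution of \eqref{e:ric} is
$$
\psi(s)=\frac{2z}{\kappa+\gamma\coth(\gamma s/2)},\qquad\gamma:=\sqrt{\kappa^2+2\xi^2z}.
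$$
Since $\coth y\leq1+1/y$, we have $\psi(s)\geq\min(z,\sqrt z)/C$ for $s\geq1/2$.
By \eqref{e:aff},
$$
\EE[1/A_t]=\int_0^\infty\EE\big[e^{-zA_t}\big]\,dz\leq\int_0^\infty e^{-t\min(z,\sqrt z)/C}\,dz\leq\frac Ct .
$$
Hence $\|p_t''\|_1\leq C/t$, and the density $P_t$ of $Z_t$ satisfies $\|P_t''\|_1\leq C$.

(ii) \emph{Convergence of the derivative.}
Let $P$ be the density of $\mathcal N(0,\theta D)$, and let $\varphi_h$ be the density of $\mathcal N(0,h^2)$.
By (i), $\|P_t'-P_t'*\varphi_h\|_1\leq Ch$, and the same bound holds for $P$.
For fixed $h$, the map $y\mapsto\varphi_h'(\cdot-y)$ is bounded and Lipschitz with values in $L^1(\RR)$.
So \eqref{e:CLT} gives $P_t*\varphi_h'\to P*\varphi_h'$ in $L^1$.
It follows that $P_t'\to P'$ in $L^1$.
Then $P_t\to P$ uniformly, and in $L^1$ by Scheff\'e's lemma.
As the second moments are bounded, also $yP_t(y)\to yP(y)$ in $L^1$.
Since $\theta D\,P'(y)=-yP(y)$, we conclude that
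\begin{equation}\label{e:score}
\lim_{t\to\infty}\int_\RR\big|\theta D\,P_t'(y)+yP_t(y)\big|\,dy=0 .
\end{equation}

(iii) \emph{Expansion of the conditional mean.}
Let $\nu_t$ be the $x$-marginal of $\eta_t$, and put $m_j(t):=\int x^j\,\nu_t(dx)$.
By Lemma~\ref{L:bias},
$$
\EE[v_t\mid X_t=x]\,p_t(x)=(p_t*\nu_t)(x).
$$
By \eqref{e:eta}, $m_0(t)=\theta+(v_0-\theta)e^{-\kappa t}$.
Also $m_2$ is bounded, because $\EE[(X^\circ_s)^2]\leq C(1+s^2)$.
The mean of $X^\circ_s+\rho\xi s$ vanishes at $s=0$ and has derivative $\rho\xi-\frac12\EE[v^\circ_s]$, where $\EE[v^\circ_s]=\xi^2(1-e^{-\kappa s})/\kappa$.
Integration by parts gives
$$
\lim_{t\to\infty}m_1(t)=\theta\int_0^\infty e^{-\kappa s}\Big(\rho\xi-\frac{\xi^2(1-e^{-\kappa s})}{2\kappa}\Big)ds=\theta(2\rho q-q^2)=c\,\theta D .
$$
By Taylor's formula and (i),
$$
\big\|p_t*\nu_t-m_0(t)p_t+m_1(t)p_t'\big\|_1\leq\tfrac12m_2(t)\|p_t''\|_1\leq C/t .
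$$
Multiply by $\sqrt t$ and change variables from $X_t$ to $Z_t$.
We obtain
$$
\eps(t)\leq\frac C{\sqrt t}+\sqrt t\,|m_0(t)-\theta|+\int_\RR\big|m_1(t)P_t'(y)+c\,yP_t(y)\big|\,dy .
$$
The right side tends to $0$ by \eqref{e:score} and the boundedness of $\|P_t'\|_1$ for large $t$.
\end{proof}

\subsection{Prices of variance calls}

\begin{theorem}\label{T:long}
Let $\bar X$ be any local volatility projection of the Heston model with $|\rho|<1$, and let $N$ be a standard normal variable.
For every $k\in\RR$,
\begin{align*}
\lim_{T\to\infty}T^{-1/2}\,\EE\big[(A_T-\theta T-k\sqrt T)^+\big]&=\EE\big[(\Sigma N-k)^+\big],\\
\lim_{T\to\infty}T^{-1/2}\,\EE\big[(\bar A_T-\theta T-k\sqrt T)^+\big]&=\EE\big[(\bar\Sigma N-k)^+\big],
\end{align*}
where $\Sigma,\bar\Sigma\geq0$ are given by
\begin{equation}\label{e:Sig}
\Sigma^2=4q^2\theta\quad\hbox{and}\quad\bar\Sigma^2=\frac{(2\rho-q)^2}{2-2\rho q+q^2}\,\Sigma^2 .
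\end{equation}
\end{theorem}

\begin{proof}
The first limit follows from \eqref{e:CLT} and the $L^2$ bound.
For the second, define
$$
J_t:=\bar A_t-\theta t,\qquad M_t:=\int_0^t\sqrt{\lambda(s,\bar X_s)}\,d\bar W_s,\qquad
\zeta_t:=\lambda(t,\bar X_t)-\theta-\frac ct\Big(\bar X_t+\frac{\theta t}2\Big).
$$
The variables $\bar X_t$ and $X_t$ have the same law.
So by Lemmas~\ref{L:proj} and~\ref{L:lin}, for almost every $t$,
\begin{equation}\label{e:zeta}
\EE|\zeta_t|=\eps(t)/\sqrt t\quad\hbox{and}\quad\EE|\lambda(t,\bar X_t)-\theta|\leq C\min(1,t^{-1/2}).
\end{equation}

By \eqref{e:LV}, $\bar X_t+\theta t/2=M_t-J_t/2$.
Hence $J$ solves the linear equation
$$
J_t'+\frac c{2t}J_t=\frac ctM_t+\zeta_t\quad\hbox{for almost every }t .
$$
Multiply by $t^{c/2}$ and integrate.
Since $c>-1$, we have $t^{c/2}\EE|J_t|\leq Ct^{1+c/2}\to0$ as $t\to0$.
The right side, multiplied by $t^{c/2}$, has $L^1(\PP)$ norm at most $Ct^{(c-1)/2}$, which is integrable near $0$.
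Therefore
\begin{equation}\label{e:J}
J_T=\int_0^T\Big(\frac tT\Big)^{c/2}\Big(\frac ctM_t+\zeta_t\Big)dt .
\end{equation}

By It\^o's isometry, the inequality $(\sqrt\lambda-\sqrt\theta)^2\leq|\lambda-\theta|$ and \eqref{e:zeta},
$$
\EE\big|M_t-\sqrt\theta\,\bar W_t\big|\leq\sqrt t\,\eps_1(t),\qquad\hbox{where }\eps_1(t):=C\min(1,t^{-1/4}).
$$
Put $\Gamma_T:=c\sqrt\theta\int_0^T(t/T)^{c/2}\,\bar W_t\,dt/t$.
Then \eqref{e:zeta} and \eqref{e:J} give
$$
T^{-1/2}\,\EE|J_T-\Gamma_T|\leq\int_0^1s^{(c-1)/2}\big(\eps(sT)+|c|\,\eps_1(sT)\big)\,ds .
$$
This tends to $0$ by Lemma~\ref{L:lin} and dominated convergence.

For every $T$, the variable $T^{-1/2}\Gamma_T$ is centered normal with variance
$$
2c^2\theta\int_0^1\!\!\int_0^ts^{c/2}\,t^{c/2-1}\,ds\,dt=\frac{4\theta c^2}{(1+c)(2+c)}=\frac{4\theta(1-D)^2}{1+D}.
$$
As $1-D=q(2\rho-q)$, this equals $\bar\Sigma^2$.
The payoff is Lipschitz, so the second limit follows.
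\end{proof}

\begin{corollary}\label{C:iff}
\begin{enumerate}
\item[(i)] Suppose that $|\rho|<1$ and \eqref{e:rev} holds.
Then, for every local volatility projection and every $k\in\RR$,
$$
\EE\big[(\bar A_T-K)^+\big]>\EE\big[(A_T-K)^+\big]\quad\hbox{for }K=\theta T+k\sqrt T\hbox{ and all large }T .
$$
\item[(ii)] Let $-1<\rho\leq0$.
Gatheral's conjecture \eqref{e:G} holds in every Heston model with correlation $\rho$ that satisfies Feller's condition if and only if $\rho=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By \eqref{e:Sig}, $\bar\Sigma>\Sigma$ if and only if $(2\rho-q)^2>2-2\rho q+q^2$, which is \eqref{e:rev}.
The function $s\mapsto\EE[(sN-k)^+]$ is strictly increasing on $[0,\infty)$, so Theorem~\ref{T:long} gives the claim.

(ii) The case $\rho=0$ is Theorem~\ref{T:Heston}.
If $\rho<0$, choose $\xi/\kappa$ so large that \eqref{e:rev} holds, and then choose $\theta\geq\xi^2/(2\kappa)$.
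By (i), the conjecture fails in this model.
\end{proof}

\begin{remark}
Condition \eqref{e:rev} holds for parameters of the size used for equity indices.
For example, $\kappa=1$, $\xi=0.4$ and $\rho=-0.7$ give $2\rho^2-\rho\xi/(2\kappa)=1.12$ and $\bar\Sigma^2/\Sigma^2\approx1.10$.
The reversal comes from persistence.
At each large time, the local variance is within $O(t^{-1/2})$ of $\theta$, while the Heston variance has fluctuations of order one.
However, the Heston fluctuations are forgotten after a time of order $1/\kappa$, whereas those of the local variance follow $\bar X_t/t$ and last for a time of order $t$.
Both add up to order $\sqrt T$, and \eqref{e:Sig} decides which sum is larger.
\qed
\end{remark}

\end{document}
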